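\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,8.6in},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{assumption}[1]
 {\par\medskip\noindent\textbf{Assumption (#1).}\ }{\par\medskip}
\numberwithin{equation}{section}

\title{A slow-fast approach to travelling waves for two-periodic\\ lattice systems of FitzHugh-Nagumo type}
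\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Schouten-Straatman and Hupkes on the existence and nonlinear stability of travelling waves for lattice differential equations whose diffusion coefficients alternate between $1$ and $\eps^{-2}$. A linear change of variables turns the singular term into a diagonal damping term. The waves then follow from a contraction in a fixed Sobolev space, and their stability follows from the norm convergence of a period map. Neither spectral convergence nor Green's function estimates are needed. We also obtain an $O(\eps^2)$ error bound for the speed and, in $H^2$, for the profile.
\end{abstract}

\section{Introduction}

This paper is about lattice differential equations (LDEs) in which diffusion acts much faster on the odd sites than on the even ones. The model example is the FitzHugh-Nagumo system
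\begin{equation}\label{eq:fhn}
\begin{aligned}
\dot u_j&=d_j(u_{j+1}+u_{j-1}-2u_j)+u_j(1-u_j)(u_j-a_j)-w_j,\\
\dot w_j&=\rho_j(u_j-\gamma_jw_j),
\end{aligned}
\end{equation}
with two-periodic coefficients, where $d_j=\eps^{-2}\gg1$ for odd $j$ and $d_j=1$ for even $j$. For a general class of such systems, Schouten-Straatman and Hupkes \cite{SH} proved that a non-degenerate travelling wave of the formal limit $\eps\downarrow0$ persists for small $\eps>0$. They also showed that the new wave is nonlinearly stable in every $\ell^p$ if the limiting wave is spectrally stable. Our aim is to derive both results by elementary means.

\paragraph{Earlier work}
Stable pulses for \eqref{eq:fhn} with constant coefficients were found by Hupkes and Sandstede \cite{HS1,HS2}, and these supply the limiting waves in \cite[Cor.~2.3]{SH}. Scalar bistable LDEs with periodic coefficients were treated in \cite{CGW} by means of the comparison principle, which is not available for \eqref{eq:fhn}.

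The proof in \cite{SH}, which is the only one known to us, extends the spectral convergence method of Bates, Chen and Chmaj \cite{BCC}; see also \cite{SH2}. Resolvent bounds are extracted from weakly convergent sequences in $\eps$-weighted norms and combined with Mallet-Paret's Fredholm theory \cite{MP}. The spectrum of the new wave is located with the help of a quasi-inverse and separate arguments in three regions of the complex plane. Nonlinear stability is then imported from the Green's function theory of \cite{HS2}. We use none of these ingredients.

\paragraph{Slow-fast variables}
The large parameter in \eqref{eq:fhn} multiplies only the quantity
\[
v_j=u_j-\tfrac12(u_{j+1}+u_{j-1}),\qquad j\text{ odd}.
\]
We take $v$ as an unknown in place of the odd $u$-components and collect the other components in $z$. The LDE becomes
\[
\dot v=-2\eps^{-2}v+\F(v,z),\qquad \dot z=\G(v,z),
\]
where $\F$ and $\G$ do not depend on $\eps$ and contain no derivatives. This is the usual boundary layer coordinate from the theory of Tikhonov and Fenichel \cite{Tik,Fen}, although we need no theorem from that theory. For a wave with speed $c$, the first equation reads
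\[
v=\big(c\tfrac{d}{d\xi}+2\eps^{-2}\big)^{-1}\F(v,z).
\]
The operator on the right has norm $\eps^2/2$ on every Sobolev space. The travelling wave problem is therefore a \emph{regular} perturbation of its limit.

\paragraph{Period maps}
A lattice wave repeats itself up to a shift, so its stability is governed by a shifted period map. This point of view is due to Chow, Mallet-Paret and Shen \cite{CMS}, who used it to obtain stability in $\ell^\infty$. Links between the linearized flow and the linearized wave equation appear in \cite{BHR,HS2,XCKV}; we prove the version that we need by variation of constants. In the variables $(v,z)$ the linearized period map converges in operator norm as $\eps\downarrow0$, which controls its whole spectrum at once. We pass from $\ell^2$ to $\ell^p$ with the conjugation trick of Combes and Thomas \cite{CT}, and finish with the classical asymptotic phase argument for periodic orbits.

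\paragraph{Overview}
The results are stated in \S\ref{sec:mr}. In \S\ref{sec:lim} we introduce the new variables and study the limiting wave. Existence is proved in \S\ref{sec:ex} and stability in \S\ref{sec:st}. Only textbook facts are used without proof.

\section{Main Results}\label{sec:mr}

We work in the setting of \cite{SH} and study the LDE
\begin{equation}\label{eq:lde}
\begin{aligned}
\dot u_j&=d_j\D[u_{j+1}+u_{j-1}-2u_j]+f_j(u_j,w_j),\\
\dot w_j&=g_j(u_j,w_j),
\end{aligned}
\qquad j\in\Z,
\end{equation}
where $u_j\in\R^n$ and $w_j\in\R^k$, with $n\ge1$ and $k\ge0$. The triplet $(d_j,f_j,g_j)$ equals $(\eps^{-2},f_o,g_o)$ for odd $j$ and $(1,f_e,g_e)$ for even $j$. We write $F_\#=(f_\#,g_\#)$ for $\#\in\{o,e\}$, and $D_1$, $D_2$ for derivatives with respect to $u$ and $w$. A real matrix $A$, symmetric or not, is called negative definite if $y^TAy<0$ for all real $y\ne0$. The spaces $L^2$, $H^1$ and $H^2$ consist of functions on $\R$ with the appropriate number of components.

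\begin{assumption}{HN1}
The $n\times n$ matrix $\D$ is diagonal with positive diagonal entries. Each $F_\#$ is of class $C^3$ and has zeroes $U_\#^\pm=(u_\#^\pm,w_\#^\pm)$, not necessarily distinct, with $u_o^\pm=u_e^\pm$.
\end{assumption}

\begin{assumption}{HN2}
For each $\#\in\{o,e\}$, at least one of the following holds.
\begin{itemize}
\item[(h$\alpha$)] Both matrices $DF_\#(U_\#^\pm)$ are negative definite.
\item[(h$\beta$)] The matrices $D_1f_\#(U_\#^\pm)$ and $D_2g_\#(U_\#^\pm)$ are negative definite, and $D_2f_\#=-\Gamma(D_1g_\#)^T$ for some constant $\Gamma>0$.
\end{itemize}
\end{assumption}

A travelling wave with speed $c$ and profile $U=(u_o,w_o,u_e,w_e)$ is a solution of the form
\begin{equation}\label{eq:ansatz}
(u_j,w_j)(t)=\begin{cases}(u_o,w_o)(j+ct),& j\text{ odd},\\ (u_e,w_e)(j+ct),& j\text{ even}.\end{cases}
\end{equation}
With the notation $[S\phi](\xi)=\phi(\xi+1)+\phi(\xi-1)$, the pair $(c,U)$ has to satisfy
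\begin{equation}\label{eq:tw}
\begin{aligned}
cu_o'&=\eps^{-2}\D(Su_e-2u_o)+f_o(u_o,w_o),&\qquad cw_o'&=g_o(u_o,w_o),\\
cu_e'&=\D(Su_o-2u_e)+f_e(u_e,w_e),& cw_e'&=g_e(u_e,w_e).
\end{aligned}
\end{equation}
In the limit $\eps\downarrow0$ the first equation reduces to $u_o=\frac12Su_e$. The next two assumptions provide a solution to the other three. Note that $[(S^2-4)\phi](\xi)=\phi(\xi+2)+\phi(\xi-2)-2\phi(\xi)$.

\begin{assumption}{HW1}
For some $c_0\neq0$ there is a $C^1$ function $\ol U_{e;0}=(\ol u_{e;0},\ol w_{e;0})$ with $\ol U_{e;0}(\pm\infty)=U_e^\pm$ and
\[
c_0\ol u_{e;0}'=\tfrac12\D(S^2-4)\ol u_{e;0}+f_e(\ol U_{e;0}),\qquad c_0\ol w_{e;0}'=g_e(\ol U_{e;0}).
\]
\end{assumption}

\begin{assumption}{HW2}
Put $\ol u_{o;0}=\frac12S\ol u_{e;0}$. There is a $C^1$ function $\ol w_{o;0}$ with $\ol w_{o;0}(\pm\infty)=w_o^\pm$ and $c_0\ol w_{o;0}'=g_o(\ol u_{o;0},\ol w_{o;0})$.
\end{assumption}

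We write $\ol U_{o;0}=(\ol u_{o;0},\ol w_{o;0})$ and $\ol U_0=(\ol U_{o;0},\ol U_{e;0})$. The spectral assumptions concern the operator
\[
\ol L_e=c_0\tfrac{d}{d\xi}-\tfrac12\diag(\D,0)(S^2-4)-DF_e(\ol U_{e;0}):H^1\to L^2.
\]

\begin{assumption}{HS1}
The operator $\ol L_e$ is Fredholm of index zero, with $\Ker\ol L_e=\spn\{\ol U_{e;0}'\}$ and $\ol U_{e;0}'\notin\Range\ol L_e$.
\end{assumption}

\begin{theorem}[See \S\ref{sec:ex}]\label{thm:ex}
Suppose that (HN1), (HN2), (HW1), (HW2) and (HS1) hold. Then there are positive constants $\eps_*$, $r_*$ and $C$ such that for every $0<\eps<\eps_*$ the system \eqref{eq:tw} has a solution $(c_\eps,\ol U_\eps)$, with $\ol U_\eps=\ol U_0+\Phi_\eps$ and
\begin{equation}\label{eq:rate}
\|\Phi_\eps\|_{H^2}+|c_\eps-c_0|\le C\eps^2.
\end{equation}
If $(c,U)$ is any solution of \eqref{eq:tw} with $\|U-\ol U_0\|_{H^1}<r_*$, then $c=c_\eps$ and $U$ is a translate of $\ol U_\eps$.
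\end{theorem}

This contains \cite[Thm.~2.1]{SH}, which gives convergence without a rate and with a factor $\eps$ in front of the odd components of $\Phi_\eps''$. We denote the corresponding solution \eqref{eq:ansatz} of the LDE by $(u_\eps,w_\eps)$.

\begin{assumption}{HS2}
The operator $\ol L_e+\lambda$ is invertible whenever $\Re\lambda\ge0$ and $\lambda\notin\pi ic_0\Z$.
\end{assumption}

\begin{theorem}[See \S\ref{sec:st}]\label{thm:st}
Suppose that (HN1), (HN2), (HW1), (HW2), (HS1) and (HS2) hold and let $\eps>0$ be sufficiently small. Then there are positive constants $\delta$, $C$ and $\beta$ with the following property. If $1\le p\le\infty$ and $(u^0,w^0)\in\ell^\infty$ satisfies
\[
E_0:=\|u^0-u_\eps(0)\|_{\ell^p}+\|w^0-w_\eps(0)\|_{\ell^p}<\delta,
\]
then the solution of \eqref{eq:lde} starting at $(u^0,w^0)$ exists for all $t\ge0$, and there is $\tilde\theta\in\R$ such that
\[
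\|u(t)-u_\eps(t+\tilde\theta)\|_{\ell^p}+\|w(t)-w_\eps(t+\tilde\theta)\|_{\ell^p}\le Ce^{-\beta t}E_0,\qquad t\ge0.
\]
\end{theorem}

This contains \cite[Thm.~2.2]{SH}, since (HS2) is weaker than its namesake in the arXiv version of that paper. There, invertibility is required for all $\lambda\notin2\pi ic_0\Z$ with $\Re\lambda\ge-\lambda_e$, for some $\lambda_e>0$. The odd multiples of $\pi ic_0$ must in fact be exempted as well: $\ol L_e$ involves only shifts by $\pm2$, so $\ol L_e+\pi ic_0$ annihilates $e^{-\pi i\xi}\,\ol U_{e;0}'$.

The reflection $j\mapsto-j$ preserves \eqref{eq:lde} and reverses the speed. From now on we may therefore assume that $c_0>0$.

\section{The limiting system}\label{sec:lim}

We replace $U$ by the variables
\begin{equation}\label{eq:vz}
v=u_o-\tfrac12Su_e,\qquad z=(u_e,w_e,w_o).
\end{equation}
This transformation does not depend on $\eps$ and is an isomorphism of $H^1$ and of $H^2$. It turns \eqref{eq:tw} into
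\begin{equation}\label{eq:sf}
cv'=-2\eps^{-2}\D v+\F(v,z),\qquad cz'=\G(v,z),
\end{equation}
where
\begin{equation}\label{eq:FG}
\begin{aligned}
\G(v,z)&=\begin{pmatrix}\frac12\D(S^2-4)u_e+\D Sv+f_e(u_e,w_e)\\ g_e(u_e,w_e)\\ g_o(v+\frac12Su_e,w_o)\end{pmatrix},\\[1mm]
\F(v,z)&=f_o(v+\tfrac12Su_e,w_o)-\tfrac12S\G_1(v,z),
\end{aligned}
\end{equation}
and $\G_1$ is the first row of $\G$. The profile $\ol U_0$ becomes $(0,z_0)$, with $z_0=(\ol U_{e;0},\ol w_{o;0})$ and
\begin{equation}\label{eq:z0}
c_0z_0'=\G(0,z_0).
\end{equation}
The linearization of this equation is the block triangular operator
\begin{equation}\label{eq:L}
\LL=c_0\tfrac d{d\xi}-D_z\G(0,z_0)=\begin{pmatrix}\ol L_e&0\\ \ast&\ol L_o\end{pmatrix}:H^1\to L^2,
\qquad \ol L_o=c_0\tfrac d{d\xi}-D_2g_o(\ol U_{o;0}).
\end{equation}
The following result collects what we need to know about the limit.

\begin{proposition}\label{prop:lim}
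Under the assumptions of Theorem \ref{thm:ex} the following hold.
\begin{itemize}
\item[(i)] The functions $z_0'$, $\G(0,z_0)$ and $\F(0,z_0)$ belong to $H^2$.
\item[(ii)] We have $z_0'\neq0$, $\Ker\LL=\spn\{z_0'\}$ and $L^2=\Range\LL\oplus\spn\{z_0'\}$.
\item[(iii)] If (HS2) holds too, then $\LL+\lambda$ is invertible whenever $\Re\lambda\ge0$ and $\lambda\notin\pi ic_0\Z$.
\end{itemize}
\end{proposition}

We prepare the proof with two simple observations, which have counterparts in \cite[\S3]{SH}. The first is our only use of (HN2).

\begin{lemma}\label{lem:neg}
The matrices $DF_e(U_e^\pm)$ are invertible and the matrices $D_2g_o(U_o^\pm)$ are negative definite.
\end{lemma}

\begin{proof}
Put $\Gamma=1$ in case (h$\alpha$). Then $\diag(I_n,\Gamma I_k)DF_\#(U_\#^\pm)$ is negative definite in both cases, because under (h$\beta$) the off-diagonal blocks cancel in the quadratic form. A negative definite matrix is invertible and has negative definite diagonal blocks.
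\end{proof}

\begin{lemma}\label{lem:odd}
For $\Re\lambda\ge0$ and $h\in L^2$, the ODE $(\ol L_o+\lambda)y=h$ has exactly one bounded solution, and this solution lies in $H^1$. In particular, $\ol L_o+\lambda:H^1\to L^2$ is invertible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:neg}, solutions of the homogeneous equation satisfy $(|y|^2)'\le2b(\xi)|y|^2$, where $b$ is bounded and $b\le-a<0$ outside a compact interval. The evolution matrix hence obeys
\[
|Y(\xi,\eta)|\le Ce^{-a(\xi-\eta)},\qquad \xi\ge\eta.
\]
Letting $\eta\to-\infty$ shows that bounded homogeneous solutions vanish. The formula $y(\xi)=c_0^{-1}\int_{-\infty}^\xi Y(\xi,\eta)h(\eta)\,d\eta$ defines a solution, which lies in $L^2$ by Young's inequality. The ODE then gives $y\in H^1\subset L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lim}]
By (HS1) we have $\ol U_{e;0}'\in H^1$. By (HW2), the function $\ol w_{o;0}'$ is bounded and solves $\ol L_oy=D_1g_o(\ol U_{o;0})\ol u_{o;0}'\in L^2$. Lemma \ref{lem:odd} thus gives $z_0'\in H^1$. Differentiating \eqref{eq:z0} once yields $\LL z_0'=0$, and differentiating it twice yields $c_0z_0'=\G(0,z_0)\in H^2$.

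To treat $\F$, consider the pointwise map
\[
P(u_e,w_e,w_o)=\big(F_e(u_e,w_e),\,g_o(u_e,w_o)\big).
\]
It vanishes at $z^\pm=z_0(\pm\infty)$, where its Jacobian is block triangular and invertible by Lemma \ref{lem:neg}. For $\xi$ near $\pm\infty$ we may therefore compare $P(z_0)$ with \eqref{eq:z0} to obtain
\[
|z_0-z^\pm|\le C|P(z_0)|\le C'\big(|z_0'|+|(S^2-4)\ol u_{e;0}|+|(S-2)\ol u_{e;0}|\big).
\]
The right-hand side lies in $L^2$, since $\|\phi(\cdot+s)-\phi\|_{L^2}\le|s|\,\|\phi'\|_{L^2}$. Thus $\ol U_{o;0}-U_o^\pm$ is square integrable near $\pm\infty$, and $f_o(U_o^\pm)=0$ implies that $f_o(\ol U_{o;0})\in L^2$. Its first two derivatives lie in $L^2$ because $z_0'\in H^1$. Hence $\F(0,z_0)=f_o(\ol U_{o;0})-\frac12c_0S\ol u_{e;0}'\in H^2$, which proves (i).

Since $\ol L_o$ is invertible, \eqref{eq:L} shows that $\dim\Ker\LL=\dim\Ker\ol L_e$ and $\Range\LL=\Range\ol L_e\times L^2$. Item (ii) now follows from (HS1). In the setting of (iii), both diagonal blocks of $\LL+\lambda$ are invertible.
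\end{proof}

\section{Existence of travelling waves}\label{sec:ex}

We write $z=z_0+\phi$ and solve \eqref{eq:sf} for $(v,\phi,c)$. The first lemma below records the usual smoothness of substitution operators. The second contains everything we need about the singular term. In this section $C$ denotes constants that do not depend on $\eps$.

\begin{lemma}\label{lem:smooth}
The maps $(v,\phi)\mapsto\F(v,z_0+\phi)$ and $(v,\phi)\mapsto\G(v,z_0+\phi)$ are of class $C^1$ from $H^1$ to $H^1$, and Lipschitz on bounded sets. They send bounded subsets of $H^2$ to bounded subsets of $H^2$.
\end{lemma}

\begin{proof}
Their values at the origin lie in $H^2$ by Proposition \ref{prop:lim}(i). By \eqref{eq:FG} it therefore suffices to consider $\Psi\mapsto F(W+\Psi)-F(W)$, where $F\in C^3$, $W$ is bounded and $W'\in H^1$. The embedding $H^1\subset L^\infty$ gives the product estimate
\[
\|ah\|_{H^1}\le C\big(\|a\|_{L^\infty}+\|a'\|_{L^2}\big)\|h\|_{H^1}.
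\]
By the chain rule, $\Psi\mapsto a=DF(W+\Psi)$ is Lipschitz on bounded subsets of $H^1$ with respect to the norm in brackets. This proves the first assertion. The second follows from the identity $F(V)''=D^2F(V)[V',V']+DF(V)V''$ with $V=W+\Psi$.
\end{proof}

\begin{lemma}\label{lem:R}
For $c,\tilde c\ge c_0/2$, the operators $R_{\eps,c}=\big(c\frac d{d\xi}+2\eps^{-2}\D\big)^{-1}$ satisfy
\[
\|R_{\eps,c}\|\le C\eps^2,\qquad\|R_{\eps,c}-R_{\eps,\tilde c}\|\le C\eps^2|c-\tilde c|,
\]
both as operators on $H^1$ and as operators on $H^2$.
\end{lemma}

\begin{proof}
The operator $R_{\eps,c}$ is a diagonal Fourier multiplier with entries $\mu(\omega)=(ic\omega+2\eps^{-2}\D_{ll})^{-1}$. We have $|\mu|\le\eps^2/(2\D_{ll})$ and $|\partial_c\mu|=|\omega|\,|\mu|^2\le|\mu|/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $\mathcal X$ be the space of triplets $X=(v,\phi,\kappa)\in H^1\times H^1\times\R$ with $\langle\phi,z_0'\rangle_{L^2}=0$, and write $c=c_0+\kappa$. The system \eqref{eq:sf} is equivalent to the equation $\mathcal A(X)=\mathcal B_\eps(X)$ in $H^1\times L^2$, where
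\[
\mathcal A(X)=\big(v,\ c(z_0+\phi)'-\G(v,z_0+\phi)\big),\qquad
\mathcal B_\eps(X)=\big(R_{\eps,c}\F(v,z_0+\phi),\ 0\big).
\]
The map $\mathcal A$ is of class $C^1$, does not depend on $\eps$ and vanishes at the origin. Its derivative
\[
D\mathcal A(0)X=\big(v,\ \LL\phi+\kappa z_0'-D_v\G(0,z_0)v\big)
\]
is an isomorphism from $\mathcal X$ onto $H^1\times L^2$ by Proposition \ref{prop:lim}(ii). Choose $0<r\le c_0/2$ so that $X\mapsto X-D\mathcal A(0)^{-1}\mathcal A(X)$ has Lipschitz constant at most $\frac14$ on the ball $\|X\|\le r$. On this ball, Lemmas \ref{lem:smooth} and \ref{lem:R} bound both $\mathcal B_\eps$ and its Lipschitz constant by $C\eps^2$. For small $\eps$, the map
\[
X\mapsto X-D\mathcal A(0)^{-1}\big[\mathcal A(X)-\mathcal B_\eps(X)\big]
\]
hence has Lipschitz constant at most $\frac12$ and moves the origin by at most $C\eps^2\le r/2$. It has a unique fixed point in the ball, and this point satisfies $\|X\|\le2C\eps^2$.

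We next estimate the second derivatives. The second equation in \eqref{eq:sf} can be written as
\begin{equation}\label{eq:diff}
c\phi'+\kappa z_0'=\G(v,z_0+\phi)-\G(0,z_0),
\end{equation}
so Lemma \ref{lem:smooth} gives $\|\phi'\|_{H^1}\le C\eps^2$. The first equation in \eqref{eq:sf} gives $\|v'\|_{H^1}\le C$. Consequently $\F(v,z_0+\phi)$ is bounded in $H^2$, and $v=R_{\eps,c}\F(v,z_0+\phi)$ satisfies $\|v\|_{H^2}\le C\eps^2$. Undoing \eqref{eq:vz}, we arrive at \eqref{eq:rate}.

Finally, take any solution with $\|U-\ol U_0\|_{H^1}<r_*$, where $r_*$ is small. Then $\|(v,\phi)\|_{H^1}\le Cr_*$. By \eqref{eq:diff} we have $|\kappa|\,\|z_0'+\phi'\|_{L^2}\le Cr_*$, and hence $|\kappa|\le Cr_*$. The continuous function
\[
\theta\mapsto\big\langle(z_0+\phi)(\cdot+\theta)-z_0,\,z_0'\big\rangle_{L^2}=\theta\|z_0'\|_{L^2}^2+O(\theta^2)+O(r_*)
\]
has a zero with $|\theta|\le Cr_*$. Since $\|z_0(\cdot+\theta)-z_0\|_{H^1}\le|\theta|\,\|z_0'\|_{H^1}$, the translated solution defines an element of $\mathcal X$ of norm at most $Cr_*$. If $Cr_*\le r$, it must be the fixed point found above.
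\end{proof}

\section{Stability of travelling waves}\label{sec:st}

We now apply the change of variables \eqref{eq:vz} to the LDE itself. Put $v_j=u_j-\frac12(u_{j+1}+u_{j-1})$ for odd $j$, and group the unknowns into cells
\[
x_m=(v_{2m+1},z_m),\qquad z_m=(u_{2m},w_{2m},w_{2m+1}),\qquad m\in\Z.
\]
The map $(u,w)\mapsto x$ and its inverse are bounded on $\ell^p$, uniformly in $p$. If we read $S$ in \eqref{eq:FG} as the sum over the two neighbouring sites, then \eqref{eq:lde} becomes
\begin{equation}\label{eq:ode}
\dot x=\V_\eps(x):=\big(-2\eps^{-2}\D v+\F(v,z),\ \G(v,z)\big).
\end{equation}
This is an ODE on $\ell^\infty$ that commutes with the shift $(\tau x)_m=x_{m+1}$.

For a profile $\phi$, we let $\phi[\xi]$ be the sequence whose $m$-th cell contains the even components of $\phi$ evaluated at $2m+\xi$ and the odd components evaluated at $2m+1+\xi$. If $(v_\eps,z_\eps)$ is the profile from \S\ref{sec:ex}, then the wave is $x_\eps(t)=(v_\eps,z_\eps)[c_\eps t]$. It satisfies
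\begin{equation}\label{eq:per}
x_\eps(t+T_\eps)=\tau x_\eps(t),\qquad T_\eps=2/c_\eps.
\end{equation}

To handle all $p$ together, we measure infinite block matrices in the norm
\[
\|A\|_*=\sum_{l\in\Z}\,\sup_{m\in\Z}|A_{m,m+l}|.
\]
This is a Banach algebra norm that dominates the operator norm on every $\ell^p$. Each cell $\V_\eps(x)_m$ is the same $C^3$ function of $x_{m-2},\dots,x_{m+2}$. Thus $D\V_\eps(x)$ is a banded matrix, and $x\mapsto D\V_\eps(x)$ is bounded and Lipschitz for $\|\cdot\|_*$ on bounded subsets of $\ell^\infty$. The problem
\[
\dot\U_\eps=D\V_\eps(x_\eps(t))\,\U_\eps,\qquad\U_\eps(0)=I
\]
can hence be solved in this algebra, and its solution is the linearized flow on each $\ell^p$. We define the period map $M_\eps=\tau^{-1}\U_\eps(T_\eps)$. From \eqref{eq:per} and $\dot x_\eps(t)=\U_\eps(t)\dot x_\eps(0)$ we obtain
\begin{equation}\label{eq:M}
M_\eps^N=\tau^{-N}\U_\eps(NT_\eps),\qquad M_\eps\dot x_\eps(0)=\dot x_\eps(0).
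\end{equation}
The main result of this section says that $\dot x_\eps(0)$ is the only direction that does not decay.

\begin{proposition}\label{prop:lin}
In the setting of Theorem \ref{thm:st} we have $\dot x_\eps(0)\in\ell^1$. Moreover, there is a real sequence $\psi\in\ell^1$ such that the operator $\Pi y=\langle y,\psi\rangle\dot x_\eps(0)$ satisfies $\|M_\eps^N-\Pi\|_*\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:st}]
Fix $N\ge1$ with $\|M_\eps^N-\Pi\|_*\le\frac14$ and put $T=NT_\eps$. We write $\|\cdot\|$ for the $\ell^p$-norm, which dominates the $\ell^\infty$-norm and is dominated by the $\ell^1$-norm. Constants in this proof may depend on $\eps$ and $N$, but not on $p$.

The functions $\dot x_\eps=\U_\eps\dot x_\eps(0)$ and $\ddot x_\eps=D\V_\eps(x_\eps)\dot x_\eps$ are bounded in $\ell^1$ on $[0,T_\eps]$, and hence on $\R$ by \eqref{eq:per}. Therefore
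\begin{equation}\label{eq:taylor}
\begin{aligned}
\|x_\eps(\theta+s)-x_\eps(\theta)\|&\le C|s|,\\
\|x_\eps(\theta+s)-x_\eps(\theta)-s\dot x_\eps(0)\|&\le C(|\theta|+|s|)|s|.
\end{aligned}
\end{equation}

Consider a solution of \eqref{eq:ode} with $x(0)=x_\eps(\theta)+y$, where $|\theta|+\|y\|$ is small. The difference $e(t)=x(t)-x_\eps(t+\theta)$ solves
\[
\dot e=A(t)e,\qquad A(t)=\int_0^1D\V_\eps\big(x_\eps(t+\theta)+se(t)\big)\,ds,
\]
and $\|A(t)\|_*\le C$ as long as $\|e(t)\|_{\ell^\infty}\le1$. By Gronwall's inequality the solution exists on $[0,T]$, with
\begin{equation}\label{eq:short}
\|x(t)-x_\eps(t+\theta)\|\le C\|y\|,\qquad0\le t\le T.
\end{equation}
It follows that $\|A(t)-D\V_\eps(x_\eps(t))\|_*\le C(|\theta|+\|y\|)$, so variation of constants yields
\[
\|e(T)-\U_\eps(T)y\|\le C(|\theta|+\|y\|)\|y\|.
\]
We now update the phase and the remainder by setting
\[
\theta^+=\theta+\langle y,\psi\rangle,\qquad y^+=\tau^{-N}x(T)-x_\eps(\theta^+).
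\]
Using \eqref{eq:per}, \eqref{eq:M} and \eqref{eq:taylor}, we find
\[
y^+=\tau^{-N}e(T)+x_\eps(\theta)-x_\eps(\theta^+)=(M_\eps^N-\Pi)y+O\big((|\theta|+\|y\|)\|y\|\big).
\]
Hence there is $\delta_1>0$, independent of $p$, such that $|\theta|+\|y\|\le\delta_1$ implies \eqref{eq:short} together with
\[
\|y^+\|\le\tfrac12\|y\|,\qquad|\theta^+-\theta|\le\|\psi\|_{\ell^1}\|y\|.
\]

Start from $\theta^{(0)}=0$ and $y^{(0)}=x(0)-x_\eps(0)$, so that $\|y^{(0)}\|\le CE_0$. Choose $\delta$ small enough to ensure that $(1+2\|\psi\|_{\ell^1})\|y^{(0)}\|\le\delta_1$. Since \eqref{eq:ode} commutes with $\tau$, induction on $l\ge0$ gives
\[
\tau^{-lN}x(lT)=x_\eps(\theta^{(l)})+y^{(l)},\qquad
\|y^{(l)}\|\le2^{-l}\|y^{(0)}\|,\qquad|\theta^{(l)}|\le2\|\psi\|_{\ell^1}\|y^{(0)}\|.
\]
The phases converge to a limit $\tilde\theta$, with $|\theta^{(l)}-\tilde\theta|\le C2^{-l}E_0$. For $lT\le t\le(l+1)T$, the bounds \eqref{eq:taylor} and \eqref{eq:short} now imply
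\[
\|x(t)-x_\eps(t+\tilde\theta)\|\le C\|y^{(l)}\|+C|\theta^{(l)}-\tilde\theta|\le C2^{-l}E_0.
\]
This is the required estimate, with $\beta=T^{-1}\ln2$.
\end{proof}

It remains to prove Proposition \ref{prop:lin}. From here on, unlabelled norms and spectra refer to the complex space $\ell^2$.

\subsection{The limiting period map}

Write $A_0(t)=D_z\G(0,z_0[c_0t])$ and let $\U_0$ solve $\dot\U_0=A_0(t)\U_0$ with $\U_0(0)=I$. We put $T_0=2/c_0$ and $M_0=\tau^{-1}\U_0(T_0)$. These operators act on the $z$-variables only.

\begin{lemma}\label{lem:floquet}
The point $1$ is an isolated, algebraically simple eigenvalue of $M_0$, with eigenvector $\chi=z_0'[0]$. The rest of the spectrum lies in $\{|\zeta|<q\}$ for some $0<q<1$.
\end{lemma}

\begin{proof}
To a profile $\phi$ we associate the path $y(t)=\phi[c_0t]$, $0\le t\le T_0$. This amounts to cutting the line into intervals of length two. It identifies $L^2$ with $L^2(0,T_0;\ell^2)$ and $H^1$ with
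\[
\{y\in H^1(0,T_0;\ell^2):y(T_0)=\tau y(0)\},
\]
and it turns $\LL$ into $\frac d{dt}-A_0(t)$. In the equation $(\LL+\lambda)y=f$ we substitute
\[
y(t)=e^{-\lambda t}\U_0(t)b(t),\qquad f(t)=e^{-\lambda t}\U_0(t)h(t).
\]
The equation becomes $\dot b=h$, and the boundary condition becomes $b(0)=e^{-\lambda T_0}M_0b(T_0)$. Its solutions are therefore in one-to-one correspondence with the vectors $b(T_0)\in\ell^2$ that satisfy
\begin{equation}\label{eq:floquet}
(I-e^{-\lambda T_0}M_0)\,b(T_0)=\int_0^{T_0}h(t)\,dt.
\end{equation}
As $f$ varies, the right-hand side takes every value in $\ell^2$.

Any $\zeta\ne1$ with $|\zeta|\ge1$ can be written as $e^{\lambda T_0}$ with $\Re\lambda\ge0$ and $\lambda\notin\pi ic_0\Z$. By Proposition \ref{prop:lim}(iii) and \eqref{eq:floquet}, such a $\zeta$ is not in the spectrum of $M_0$.

Now take $\lambda=0$. The kernel element $z_0'$ corresponds to the path $\U_0(t)\chi$, so $\chi\neq0$. As a solution it has $b\equiv\chi$, and as a right-hand side it has $h\equiv\chi$. Proposition \ref{prop:lim}(ii) and \eqref{eq:floquet} thus give
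\[
\Ker(I-M_0)=\spn\{\chi\},\qquad\ell^2=\Range(I-M_0)\oplus\spn\{\chi\}.
\]
The range is closed, since it has finite codimension, and $I-M_0$ maps it bijectively onto itself. Hence $1$ is isolated and algebraically simple. The remaining spectrum is a compact subset of the open unit disc.
\end{proof}

\subsection{The perturbed period map}

\begin{lemma}\label{lem:conv}
There is a constant $C$ such that $\|M_\eps-\diag(0,M_0)\|\le C\eps^2$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
We work on $[0,T_0+1]$, with constants independent of $\eps$. Let $(\nu,y)$ solve the linearized equation
\[
\begin{aligned}
\dot\nu&=-2\eps^{-2}\D\nu+D\F(x_\eps)(\nu,y),\\
\dot y&=A_0y+D_v\G(x_\eps)\nu+\big[D_z\G(x_\eps)-A_0\big]y
\end{aligned}
\]
with an initial condition of norm one. By \eqref{eq:rate} and the boundedness of $z_0'$, we have $\|x_\eps(t)-(0,z_0[c_0t])\|_{\ell^\infty}\le C\eps^2$. Hence $D\F(x_\eps)$ and $D\G(x_\eps)$ are uniformly bounded, and the operator in square brackets has norm at most $C\eps^2$.

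The singular term is dissipative, so $\frac d{dt}\|(\nu,y)\|^2\le C\|(\nu,y)\|^2$ and $\|(\nu,y)\|\le C$. With $d=\min_l\D_{ll}$, variation of constants in the first equation gives
\[
\|\nu(t)\|\le e^{-2dt/\eps^2}+C\eps^2.
\]
In particular, $\|\nu(T_\eps)\|+\int_0^{T_\eps}\|\nu(t)\|\,dt\le C\eps^2$. Variation of constants in the second equation then gives $\|y(T_\eps)-\U_0(T_\eps)y(0)\|\le C\eps^2$. The claim follows because $|T_\eps-T_0|\le C\eps^2$.
\end{proof}

The last ingredient upgrades resolvent bounds from $\ell^2$ to $\|\cdot\|_*$, using the idea of \cite{CT}.

\begin{lemma}\label{lem:ct}
Fix $\eps$ and let $K\subset\C$ be a compact set that avoids the spectrum of $M_\eps$. Then there are positive constants $C$ and $\alpha$ such that
\[
\big|[(\zeta-M_\eps)^{-1}]_{m,m'}\big|\le Ce^{-\alpha|m-m'|},\qquad\zeta\in K,\quad m,m'\in\Z.
\]
\end{lemma}

\begin{proof}
Given $m$, $m'$ and $0<\alpha\le1$, let $\Omega$ be the bounded invertible operator that multiplies cell $l$ by
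\[
\omega_l=\exp\big(\alpha\min\{|l-m'|,|m-m'|\}\big).
\]
We have $|\omega_l/\omega_{l'}-1|\le e^{\alpha|l-l'|}-1$. Conjugation by $\Omega$ thus changes the banded matrices $\tau^{-1}$ and $D\V_\eps(x_\eps(t))$ by at most $C\alpha$ in norm, with $C$ independent of $m$, $m'$ and $\alpha$. Gronwall's inequality yields $\|\Omega M_\eps\Omega^{-1}-M_\eps\|\le C\alpha$. For a sufficiently small fixed $\alpha$, a Neumann series now bounds $\Omega(\zeta-M_\eps)^{-1}\Omega^{-1}$ uniformly in $\zeta\in K$, $m$ and $m'$. The $(m,m')$ block of this operator is $e^{\alpha|m-m'|}[(\zeta-M_\eps)^{-1}]_{m,m'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
By Lemmas \ref{lem:floquet} and \ref{lem:conv}, the circle $|\zeta|=q$ avoids the spectrum of $M_\eps$ for small $\eps$. The real projection
\[
\Pi=I-\frac1{2\pi i}\oint_{|\zeta|=q}(\zeta-M_\eps)^{-1}\,d\zeta
\]
converges in norm, as $\eps\downarrow0$, to the corresponding projection for $\diag(0,M_0)$, which has rank one. Projections at distance less than one have equal rank, so $\Pi$ has rank one for small $\eps$.

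The sampling map $\phi\mapsto\phi[0]$ is bounded from $H^1$ to $\ell^2$. By \eqref{eq:rate}, the vector $\dot x_\eps(0)$ therefore lies in $\ell^2$ and tends to $(0,c_0\chi)\ne0$. It is fixed by $M_\eps$, and hence by $\Pi$, so it spans the range of $\Pi$. Thus $M_\eps\Pi=\Pi$, and $\Pi y=\langle y,\psi\rangle\dot x_\eps(0)$ for some real non-zero $\psi\in\ell^2$. Consequently,
\[
M_\eps^N-\Pi=M_\eps^N(I-\Pi)=\frac1{2\pi i}\oint_{|\zeta|=q}\zeta^N(\zeta-M_\eps)^{-1}\,d\zeta,\qquad N\ge0,
\]
and Lemma \ref{lem:ct} gives $\|M_\eps^N-\Pi\|_*\le Cq^N$. Taking $N=0$, we see that the columns and rows of $\Pi$ are summable. Hence $\dot x_\eps(0)$ and $\psi$ belong to $\ell^1$.
\end{proof}

\end{document}
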